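# External-Memory Core Decomposition with Sublinear I/O for Naturally Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give external-memory algorithms that find an *exact* degeneracy ordering and all core numbers of a naturally sparse graph. For $n$-vertex graphs of constant degeneracy, memory size $M$ and block size $B$, we prove the following bounds:

1. A deterministic algorithm uses $O\big(\frac{n}{\log B}(1+\log_B\frac nM)\big)$ I/Os.
2. A Las Vegas algorithm uses $O\big(n(\log\log B)^5/\log^2B\big)$ expected I/Os, provided $n\le MB^{1-\epsilon}$.
3. Both algorithms also solve an online version of the problem, which requires $\Omega(n/\log^2n)$ I/Os when $M\le n^{1-\Omega(1)}$.

To our knowledge, these are the first worst-case $o(n)$ bounds for the exact problem when the vertices do not fit in memory. The algorithms evaluate arbitrary monotone circuits with cycles, so they also apply to Horn satisfiability.

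## 1 Introduction

A standard way to locate the cohesive parts of a network is to *peel* it, that is, to keep deleting vertices of small degree [17]. In internal memory this takes linear time [14]. On disk, each deletion may reveal the next one in an unrelated block, so peeling can cost one I/O per vertex. In this paper we ask whether that cost is necessary when the answer must be exact.

### 1.1 Naturally Sparse Graphs

The *$k$-core* of a graph $G$ is its largest subgraph of minimum degree at least $k$. The *core number* of a vertex is the largest $k$ for which it lies in the $k$-core. The largest core number, $d$, is the *degeneracy* of $G$. A *$\delta$-degeneracy ordering* lists the vertices so that each has at most $\delta$ later neighbors. The least possible $\delta$ is $d$, and we call an ordering with $\delta=d$ *exact*.

Following Goodrich and Pszona [11], we call a graph *naturally sparse* if $d=O(1)$. Planar graphs and graphs of bounded arboricity are examples, and many real networks have small degeneracy [9]. We assume nothing else about $G$. In particular, it may be an expander and may have vertices of arbitrarily high degree.

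### 1.2 External-Memory Algorithms

We use the model of Aggarwal and Vitter [1] with one disk. Memory holds $M$ words of $O(\log n)$ bits, and an I/O transfers a block of $B$ words. Only I/Os are counted, although our algorithms run in polynomial time. We assume that $M$ is at least a suitable constant times $B$. Sorting $X\ge M$ words then costs

$$sort(X)=O\Big(\frac XB\Big(1+\log\frac XM\Big)\Big).$$

For a graph with $n$ vertices, $m$ edges and degeneracy $d$, we write $N=(d+1)(m+n)$. Thus $N=\Theta(n)$ for naturally sparse graphs. We also use $N$ for the size of other inputs. Throughout, we assume $N\ge M$ and put

$$h=1+\log_B(N/M).$$

We take $B$ to exceed a large constant, since otherwise our upper bounds follow from direct simulation.

### 1.3 Previous Related Work

Goodrich and Pszona [11] compute a $(2+\epsilon)d$-degeneracy ordering in $O(sort(dn))$ I/Os, and they identify exact peeling as the difficult case. They also report that the exact method of Cheng *et al.* [7] is incorrect. Later work includes approximations [10] and the exact algorithms of Wen *et al.* [18], which keep $\Theta(n)$ words in memory. With $M\le n^{1-\Omega(1)}$, we know of no worst-case bound for the exact problem below the $O(m+n)$ of direct peeling.

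The usual tools do not apply. Time-forward processing [8] needs the order of evaluation in advance, and here that order is the output. Simulating a parallel algorithm [8] is unpromising, because Anderson and Mayr [2] showed that the 3-core is P-complete. Assadi *et al.* [3] showed that semi-streaming algorithms need polynomially many passes. For breadth-first search, the one-I/O-per-vertex barrier was broken by Mehlhorn and Meyer [15], and a recent preprint [20] announces near-optimal bounds. Peeling, however, can evaluate monotone circuits with cycles. Circuits with cycles simulate random-access machines with polylogarithmic overhead [12, 13], which suggests that only polylogarithmic savings should be expected.

The work closest to our first algorithm is that of Nodine, Goodrich and Vitter [16]. They speed up walks in a read-only graph by storing neighborhoods redundantly. We keep such copies current by buffering, as in [5, 6]. Our second algorithm adapts the counting proof of the Kolmogorov–Levin symmetry of information [19], and it uses ball growing [4]. Our lower bound uses gate gadgets in the style of [2] and a self-routing circuit in the style of [12, 13].

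### 1.4 Our Results

First, we show that any program that walks on a fixed bounded-degree graph, reading and rewriting labels, can be run with $O(h/\log B)$ I/Os per step. This gives an exact degeneracy ordering and all core numbers in $O(hN/\log B)$ I/Os, deterministically.

Second, we show that peeling admits almost a second factor of $\log B$. If $N\le MB^{1-\epsilon}$, then

$$O\big(N(\log\log B)^5/\log^2B\big)$$

expected I/Os suffice. This is our main result. Caching neighborhoods cannot give it, because a block holds a ball of radius only $\Theta(\log B)$ in an expander. The key insight is that a cascade of deletions must be wide, as well as long, in order to be unpredictable.

Finally, we show that the exponent 2 is the right one for online peeling. In the *scheduled deletion problem* we are given a graph, distinct edges $e_1,\dots,e_q$, and distinct vertices $p_1,\dots,p_q$. At step $t$, one input bit says whether $e_t$ is deleted. We must then report whether $p_t$ is in the 3-core before seeing the next bit. For $B=n^{\Omega(1)}$ and $n/B^{1-\epsilon}\le M\le n^{1-\Omega(1)}$, we determine the I/O complexity of this problem on naturally sparse graphs:

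$$\Omega\Big(\frac{n}{\log^2n}\Big)\quad\text{and}\quad O\Big(\frac{n(\log\log n)^5}{\log^2n}\Big).$$

The lower bound is unconditional and allows any encoding of the data. It concerns only the online problem. We do not prove a lower bound for the static problem, and our upper bounds remain well above the sorting bound.

## 2 Peeling as a Monotone Network

We begin by removing high degrees from the problem.

**Definition 1 (network).** A *network* is a directed graph, possibly with cycles, whose nodes are called *gates*. A gate has at most two incoming arcs, at most two outgoing arcs, and at most three arcs in total. Each gate *fires* at most once, and it may do so only when it is *ready*.

- An OR gate is ready once one of its in-neighbors has fired.
- An AND gate has two in-neighbors and is ready once both have fired.
- An *input* has no in-neighbors and is ready once it is triggered.

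Larger fan-in and fan-out can be replaced by trees of gates at linear cost.

A *schedule* lists distinct inputs $x_1,\dots,x_q$ and distinct *probe* gates $y_1,\dots,y_q$. To *evaluate* the network, we do the following for $t=1,\dots,q$. We read a bit and trigger $x_t$ if it is 1. We fire ready gates, in any order, until none is left. We then report whether $y_t$ has fired. We also write a log of the gates in the order in which they fire.

The next two lemmas are proved in the Appendix.

**Lemma 1.** *Given $G$, we can build in $O(sort(N))$ I/Os a network of $O(N)$ gates and a schedule with the following property. If all bits are 1, then one scan of the log yields an exact degeneracy ordering of $G$ and all core numbers. Likewise, scheduled deletion reduces to evaluating a network of $O(m+n)$ gates.*

**Lemma 2.** *Consider a deterministic procedure that starts at a node of a bounded-degree $N$-node graph, adaptively reads at most $Q$ node records, and uses $O(Q)$ words, where $Q\le B$. It can be run from all nodes in $O(Q\cdot sort(NQ))$ I/Os.*

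## 3 Walks in Bounded-Degree Graphs

Let $H$ be a fixed undirected graph of bounded degree, in which each node has a label of $O(1)$ words. A *walker* is a program with $O(1)$ registers that occupies one node at a time. In one step it may read an input bit, rewrite its registers and the current label, output $O(1)$ words, and cross an edge. It knows by which edge it arrived.

Let $b=\lfloor B^{1/8}\rfloor$. Choose $r=\Theta(\log B)$ so that any ball of radius $2r$, with its labels, fits in $b$ words. The *entry* of a node $u$ is a copy of its ball of radius $2r$. We keep the copied labels current only within distance $r$ of $u$.

The entries are packed in node order into blocks. These blocks are the leaves of a static tree of degree $\Theta(\sqrt B)$. Each internal tree node has a first-in first-out buffer of messages. Whenever a buffer has at least $B$ messages, its oldest $B$ are passed to the appropriate children, which are then treated in the same way. A message that reaches a leaf is applied to its entry. Algorithm 1 simulates $r$ steps.

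> **Algorithm 1.** One phase, with the walker at $u$
>
> 1. Read the entry of $u$ and the buffers above it. Apply the messages for $u$, oldest first.
> 2. Run $r$ steps in memory.
> 3. For each visited node $w$ and each $u'$ within distance $r$ of $w$, add the message $(u',w,\text{label of }w)$ to the root buffer.

**Theorem 1.** *Any $T$ steps of a walker on an $N$-node graph can be simulated, online and deterministically, in $O(h(N+T)/\log B)$ I/Os.*

*Proof.* The walker stays within distance $r$ of $u$ during a phase, so it sees current labels. Every path of length at most $r$ from a visited node lies in the entry of $u$. Hence line 3 can find every $u'$ that must be told of a change.

We keep the top of the tree in memory, which leaves $O(h)$ levels on disk. Line 1 therefore costs $O(h)$ I/Os. Passing $B$ messages down one level costs $O(\sqrt B)$ I/Os. Thus the $O(rb)$ messages of a phase have amortized cost $O(rbh/\sqrt B)=O(h)$.

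There are $\lceil T/r\rceil$ phases. By Lemma 2, building the entries costs $O(b\cdot sort(Nb))=O(hN/\log B)$. ∎

**Corollary 1.** *A network of $N$ gates can be evaluated in $O(hN/\log B)$ I/Os. The same bound holds for finding an exact degeneracy ordering and all core numbers of $G$.*

*Proof.* Add to the network a path whose $t$-th node is adjacent to $x_t$ and $y_t$. A walker follows this path and propagates each trigger depth-first. When it fires a gate, it stores the return edge there. It then visits each out-neighbor, increments a counter, and recurses if that gate has just become ready. The total is $O(N)$ steps. Now apply Theorem 1 and Lemma 1. ∎

Forward chaining on a Horn formula is the evaluation of a network of linear size, so the corollary covers Horn satisfiability as well.

## 4 Forecasting Cascades

In this section we fix $\epsilon>0$ and consider a network with $N=O(MB^{1-\epsilon})$ gates. We work in epochs. At the start of an epoch we compute, for every gate, a small set of gates that may fire because of it. We show that these sets predict each firing many times over, so it is enough to load a random sample of them.

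Let $\tau\ge100$ be a multiple of 20, and define

$$K=\frac{\tau^2}{200},\qquad J=\lceil4\tau\ln K\rceil,\qquad \Lambda=2K^2+2KJ^2,\qquad P=K\Lambda^J4^J.$$

Since $\log P=O(\tau\log^2\tau)$, we can choose $\tau=\Theta(\log B/(\log\log B)^2)$ so that $P\le B^{\epsilon/8}$.

The *snapshot* is the state of the network at the start of the epoch. For a gate $u$ that is unfired in the snapshot, let $\theta(u)$ be the number of further in-neighbors that must fire to make it ready. We put $\theta(u)=0$ if $u$ is already ready, and $\theta(u)=\infty$ if $u$ is an untriggered input. A gate with $\theta(u)\in\{0,\infty\}$ is a *seed*.

Let $\mathrm{Ball}(c)$ be the set of gates within distance $J$ of $c$, ignoring directions. It has at most $4^J$ members.

**Definition 2 (local closure).** For a gate $c$ and a set $A$ of gates, $\mathrm{cl}_c(A)$ is obtained as follows. Start with $A\cap\mathrm{Ball}(c)$. Repeatedly add any unfired $u\in\mathrm{Ball}(c)$ that is not a seed and has at least $\theta(u)$ in-neighbors in the set.

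A gate $u$ *extends* $A$ if it is adjacent to a member of $A$, or if $u\in\mathrm{cl}_c(A)$ for some $c\in A$ with $|\mathrm{cl}_c(A)|\le K$.

Algorithm 2 builds lists $\mathcal L_0,\dots,\mathcal L_{J-1}$ of sets of gates. One may think of $\mathcal L_j$ as the sets that can be described from $x$ using $j$ digits in base $\Lambda$.

> **Algorithm 2.** The forecast of a gate $x$
>
> Start with $\mathcal L_0=(\{x\})$ and all other lists empty. Apply the following rules in a fixed deterministic order until nothing changes. Never append a duplicate, a set of more than $K$ gates, or a set to a list of index $J$ or more.
>
> 1. If $A\in\mathcal L_j$ and $u$ extends $A$, append $A\cup\{u\}$ to $\mathcal L_{j+1}$.
> 2. If $u$ lies in at least $\Lambda^t$ members of $\mathcal L_j$, where $0\le t\le j$, append $\{u\}$ to $\mathcal L_{j-t+1}$.
> 3. If $u\in A\in\mathcal L_i$, and $A'$ is among the first $\Lambda^t$ members of $\mathcal L_j$ that contain $u$, where $t\ge0$, append $A\cup A'$ to $\mathcal L_{i+t+1}$.

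Let $g_x(A)$ be the least index of a list containing $A$, or $J$ if there is none. We write $g_x(u)$ for $g_x(\{u\})$. The *forecast* of $x$ is

$$S(x)=\{u: g_x(u)<J\}.$$

In particular $g_x(x)=0$, so $x\in S(x)$. The next two lemmas are proved in the Appendix.

**Lemma 3.** *Algorithm 2 reads $O(P)$ gate records and uses $O(P)$ words, and $|S(x)|\le\Lambda^J$. Moreover, whenever all sets involved have at most $K$ gates:*

- *(a) $g_x(A\cup\{u\})\le g_x(A)+1$ if $u$ extends $A$;*
- *(b) $g_x(u)\le g_x(A)+1$ if $u\in A$;*
- *(c) $g_x(A\cup A')\le g_x(A)+g_x(A')-g_x(u)+3$ if $u\in A\cap A'$.*

**Lemma 4.** *A graph with at most $K$ vertices and maximum degree 3 can be partitioned into parts of diameter at most $J$, so that at most $3K/\tau$ edges join different parts.*

**Definition 3 (derivation).** A *derivation of $v$ from $X$* is a sequence $D$ of distinct gates, unfired in the snapshot, that ends in $v$ and satisfies $X\subseteq D\setminus\{v\}$. Every $u\in D\setminus X$ must be a non-seed with $\theta(u)$ designated in-neighbors earlier in $D$, called its *causes*.

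The derivation is *thin* if $|D|\le K$ and $|\mathrm{cl}_c(D\setminus\{v\})|\le K$ for all $c\in D\setminus(X\cup\{v\})$.

The following lemma is the source of the second logarithm. A thin derivation may have nearly $\log^2B$ gates and many sources, yet a single source already predicts its outcome.

**Lemma 5.** *If $v$ has a thin derivation from $X$, then $v\in S(x)$ for some $x\in X$.*

*Proof.* Suppose not, so that $g_x(v)=J$ for all $x\in X$. Put $\beta=1-1/\tau$, and for nonempty $A\subseteq D$ define

$$Z(A)=\sum_{x\in X}\beta^{g_x(A)}.$$

We write $Z(u)$ for $Z(\{u\})$. Then $Z(x)\ge1$ for $x\in X$, while

$$Z(v)\le K\beta^J\le K^{-3}<1/4.\tag{1}$$

*Properties of $Z$.* By Lemma 3(a) and (b),

$$Z(A\cup\{u\})\ge\beta Z(A)\ \text{ if $u$ extends $A$},\qquad Z(u)\ge\beta Z(A)\ \text{ if $u\in A$}.\tag{2}$$

Hence $Z(u)\ge\beta^2Z(w)$ for adjacent gates $u,w\in D$.

Now let $u\in A\cap A'$. For a fixed $x$, put $a=g_x(A)+1-g_x(u)$ and $a'=g_x(A')+1-g_x(u)$. Both are nonnegative by (b), so $\beta^{a+a'}\ge\beta^a+\beta^{a'}-1$. By (c), we have $g_x(A\cup A')\le g_x(u)+a+a'+1$. Therefore

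$$\beta^{g_x(A\cup A')}\ge\beta^2\beta^{g_x(A)}+\beta^2\beta^{g_x(A')}-\beta^{g_x(u)+1}.$$

Summing over $x$ gives

$$Z(A\cup A')\ge\beta^2\big(Z(A)+Z(A')\big)-Z(u).\tag{3}$$

*Choosing a level.* Consider the $\tau/4$ values $z=\beta^{2i}$ with $0\le i<\tau/4$. They all lie in $[1/2,1]$. Given $z$, let $I=\{u\in D:Z(u)<z\}$. This set contains $v$ and avoids $X$. Call $u\in I$ a *root* if one of its causes is outside $I$.

A root satisfies $Z(u)<z\le Z(u)/\beta^2$, so each gate is a root for at most one of the values. We can therefore fix a value $z$ with at most $4K/\tau$ roots.

Let $\Gamma$ be the graph on $I$ that joins each non-root to its causes. Partition $\Gamma$ by Lemma 4. *Mark* the roots, the gate $v$, and every non-root that has a cause in a different part. At most $3K/\tau+1$ non-roots are marked.

*Merging.* Process the gates of $I$ in the order of $D$. A *class* is a connected component of the subgraph of $\Gamma$ induced by the processed gates. For each class $C$ we maintain a set $A_C\subseteq C$ that contains all marked gates of $C$. We also maintain a *loss* $e_C\ge0$ such that

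$$Z(A_C)\ge z(1-e_C/\tau).$$

We claim that, before $v$ is processed, every $w\in C\setminus A_C$ extends $A_C$. Follow causes backward from $w$, stopping at marked gates. An unmarked gate has all its causes in its own class and its own part. So every gate we meet lies in the part of $w$, and the marked ones lie in $A_C$.

Let $c$ be one of these marked gates. The part has diameter at most $J$, so all the gates met lie in $\mathrm{Ball}(c)$. Hence $w\in\mathrm{cl}_c(A_C)$. Since $c\notin X\cup\{v\}$ and $A_C\subseteq D\setminus\{v\}$, thinness gives $|\mathrm{cl}_c(A_C)|\le K$. This proves the claim.

By (2), each extension adds at most 1 to the loss. There are three cases for the next gate $u$.

- **$u$ is a root.** It starts a class with the set $\{u\}$. Since $Z(u)\ge\beta^2z$, the loss is 2.
- **The causes of $u$ lie in one class $C$.** If $u$ is unmarked, we leave $A_C$ unchanged. Otherwise we extend $A_C$ by a cause of $u$ and then by $u$. This adds at most 2 to the loss.
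- **The causes of $u$ lie in two classes.** We extend each of the two sets by its cause and then by $u$, and we take their union. Since $Z(u)<z$, inequality (3) shows that the union adds at most 4 to the sum of the two losses. The total added in this case is at most 8.

The third case occurs at most once per root, because it reduces the number of classes. At the end, $v$ belongs to the set of its class, and passing to $\{v\}$ by (2) costs one more unit. The total loss is at most

$$10\cdot\frac{4K}{\tau}+2\Big(\frac{3K}{\tau}+1\Big)+1=0.23\,\tau+3\le\frac\tau2.$$

Thus $Z(v)\ge z/2\ge1/4$, which contradicts (1). ∎

We now turn to the evaluation itself. A gate $y$ *covers* $v$ if $v\in S(c)$ for some $c\in\mathrm{Ball}(y)$. The *package* of $y$ holds the snapshot records of $\mathrm{Ball}(v)$ for every $v$ that $y$ covers. It can be computed from $y$ with $O(P^2)$ reads and occupies $O(P^2)$ words. A package can therefore be loaded in $O(1)$ I/Os.

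Algorithm 3 uses $L=\Theta(M/P^3)$ and $p=(4\ln K)/K$.

> **Algorithm 3.** One epoch
>
> 1. Compute all packages from the snapshot.
> 2. Load the packages of the $L$ lowest-numbered ready gates and of the next $L$ scheduled inputs. Load the states of the probes for the current step and the next $L$ steps. Set $F=W=\emptyset$.
> 3. Repeat $L$ times, or until the evaluation is complete:
>    - If no gate is ready, report the current probe and begin the next step.
>    - Otherwise, let $v$ be the lowest-numbered ready gate. If no gate with a loaded package covers $v$, load the package of $v$; this is a *miss*. Fire $v$ and add it to $F$. Set $W=\bigcup_{c\in F}\mathrm{cl}_c(F)$. For each gate new to $W$, load its package independently with probability $p$.
> 4. Fire the gates of $W\setminus F$ and write the new state to disk.

The ball of each gate in $F$ is in memory, so we can compute $W$ and detect newly ready gates without I/Os. Every seed fired in line 3 had its package loaded in line 2, because at most $L$ gates fire and the lowest-numbered one always goes first. By the definition of local closure, the gates of $W\setminus F$ can be fired legally, one after another, within the current step.

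Since $|W|\le LP$, the loaded packages occupy $O(LP^3)$ words. They fit in memory for a suitable constant in $L$. Note also that the firing order and the sets $F$ and $W$ do not depend on the random choices.

**Lemma 6.** *Each firing in line 3 is a miss with probability at most $1/K$.*

*Proof.* Let $v$ be about to fire, and consider the current sets $F$ and $W$. For each non-seed $u\in F\cup\{v\}$, choose as its causes $\theta(u)$ in-neighbors that fired before it in this epoch.

Call a gate $c$ *informed* if $v\in S(c)$. The gate $v$ is informed. Let $U$ be the set of gates that can be reached from $v$ by following causes through informed gates only. If $U$ contains a seed, then that seed covers $v$, its package is loaded, and there is no miss.

Otherwise, let $X$ be the set of causes of members of $U$ that lie outside $U$. Then $D=U\cup X$, in firing order, is a derivation of $v$ from $X$, and $|D|\le3|U|$. No gate of $X$ is informed, so by Lemma 5 this derivation is not thin. There are two possibilities.

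- **$|D|>K$.** Then $U\setminus\{v\}$ consists of at least $K/3-1\ge K/4$ gates of $W$, and each of them covers $v$.
- **$|\mathrm{cl}_c(D\setminus\{v\})|>K$ for some $c\in U\setminus\{v\}$.** This closure is contained in $W$, because $D\setminus\{v\}\subseteq F$. Each of its members $y$ has $c\in\mathrm{Ball}(y)$, and so covers $v$.

In either case, at least $K/4$ gates of $W$ cover $v$. Each has already been sampled independently with probability $p$. So the probability of a miss is at most $(1-p)^{K/4}\le1/K$. ∎

**Theorem 2.** *Let $\epsilon>0$ be fixed and $N=O(MB^{1-\epsilon})$. A network of $N$ gates can be evaluated by a Las Vegas algorithm in*

$$O\big(N(\log\log B)^5/\log^2B\big)$$

*expected I/Os. The same bound holds for finding an exact degeneracy ordering and all core numbers of $G$, where $N=(d+1)(m+n)$.*

*Proof.* The final sets $W$ of different epochs are disjoint, because each is unfired at the start of its epoch and fired at the end. Moreover $F\subseteq W$. By Lemma 6, the expected cost of line 3 over all epochs is

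$$O(pN+N/K)=O(N\log K/K).$$

This is the stated bound, since $K=\Theta(\log^2B/(\log\log B)^4)$.

There are at most $N$ firings and $N$ steps, so there are $O(1+N/L)=O(P^3B^{1-\epsilon})$ epochs. By Lemma 2, line 1 costs

$$O(P^2\cdot sort(NP^2))=O(NP^4\log B/B)$$

I/Os per epoch. This dominates the scans and sorts needed for lines 2 and 4. Over all epochs, these three lines cost

$$O(NP^7B^{-\epsilon}\log B)=O(NB^{-\epsilon/8}\log B),$$

which is of lower order. The statement about $G$ follows from Lemma 1. ∎

## 5 A Lower Bound for Online Peeling

By Lemma 1, both of our algorithms solve the scheduled deletion problem. In this section we show that the second is nearly optimal for it. The lower bound permits free preprocessing, unlimited disk space, and arbitrary contents of blocks. We need two more lemmas, both proved in the Appendix.

**Lemma 7.** *Evaluating a network of $N$ gates reduces to scheduled deletion in a graph with $O(N)$ vertices and maximum degree 4. The reduction uses the same input bits and complements the answers.*

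**Lemma 8.** *Let $y$ be a uniformly random table of bits, and let the memory of a deterministic algorithm be a $\mu$-bit function of $y$. The algorithm receives an address $a$, independent of $y$, and must report $y_a$. Let $\mathcal A$ be a set of addresses, each of probability at most $\pi$. Then the probability that $a\in\mathcal A$ and no block is read is at most $1/4+(\mu+2)\pi$.*

**Theorem 3.** *Fix $\gamma>0$ and let $B\le M\le n^{1-\gamma}$. For all large $n$, there is an instance of scheduled deletion, with at most $n$ vertices and maximum degree 4, on which every Las Vegas algorithm needs $\Omega(n/\log^2n)$ expected I/Os for some sequence of bits.*

*Proof.* We build a network that answers $\Omega(R)$ lookups in a table $y$ of $R=2^\ell$ bits.

*The network.* Take a butterfly with $\ell$ levels, whose wires at each level are indexed by $\{0,1\}^\ell$. A switch at level $i$ joins two wires that differ in bit $i$. A packet with address $a$ leaves that switch on the wire whose $i$-th bit is $a_i$. It therefore ends on wire $a$.

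Each wire $w$ has $2\ell$ gates $\mathrm{line}(w,j,c)$, where firing means that its packet has $a_j=c$. For the starting wires these gates are inputs. If $w$ and $w'$ enter a switch at level $i$, and $w_0$ and $w_1$ leave it, we set

$$\mathrm{line}(w_{c'},j,c)=\bigvee_{u\in\{w,w'\}}\big(\mathrm{line}(u,i,c')\wedge\mathrm{line}(u,j,c)\big),$$

$$\mathrm{back}(u)=\bigvee_{c\in\{0,1\}}\big(\mathrm{line}(u,i,c)\wedge\mathrm{back}(w_c)\big)\quad\text{for }u\in\{w,w'\}.$$

For a final wire $a$, the gate $\mathrm{back}(a)$ is an input, which is triggered if $y_a=1$.

Suppose that no two packets share a wire. Then $\mathrm{back}$ fires on the starting wire of a packet exactly when $y_a=1$. The network has $O(R\ell^2)$ gates, so by Lemma 7 we can take $R=\Theta(n/\log^2n)$.

The schedule first loads $y$. It then sends one packet from each wire whose first $s$ bits are zero, in a fixed order. Here $s$ is a constant with $2^{-s}\le\gamma/8$. Each packet takes $2\ell$ steps, the last of which probes $\mathrm{back}$ on its starting wire. Every other step probes its own input.

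*The distribution.* Choose $y$ uniformly. Independently, set each switch to be straight or crossed with equal probability. Give each packet the address to which these settings lead it. The routes are then wire-disjoint.

Call a switch on a packet's route *stale* if an earlier packet has used it. Given the earlier addresses, the settings of all unused switches are still independent and uniform. So an address whose route has $f$ stale switches has conditional probability either $0$ or $2^{-(\ell-f)}$.

Consider the level-$i$ switch on the route, and trace its other incoming wire back to level 0. This trace uses switches disjoint from those that the packet has passed, because the two wires differ in bit $i$. It ends on a wire whose first $i-1$ bits are uniform and whose $i$-th bit is opposite to that of the packet's starting wire. That wire carries no packet if $i\le s$, and it carries one with probability $2^{-s}$ if $i>s$.

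The expected number of stale switches is thus at most $\gamma\ell/8$. By Markov's inequality, $f\le\gamma\ell/2$ with probability at least $3/4$.

*The cost.* Fix the algorithm's random choices and condition on the earlier addresses. Apply Lemma 8 to the addresses with $f\le\gamma\ell/2$, taking $\pi=R^{-(1-\gamma/2)}$ and $\mu=O(M\log n)$. Then $(\mu+2)\pi=o(1)$. Averaging over the earlier addresses, each packet causes a read with probability at least $1/2-o(1)$. There are $R/2^s=\Omega(n/\log^2n)$ packets. ∎

The two logarithms in this construction, one for the length of a route and one for the width of an address, cannot be avoided. Say that a network with a schedule *implements a table of $R$ bits* if it first loads any table $y$ and then answers $R$ successive lookups at arbitrary addresses. Each lookup has a fixed group of steps, whose bits encode the address $a$ and whose last probe reports $y_a$.

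**Corollary 2.** *A network that implements a table of $R$ bits has $\Omega(R\log^2R/(\log\log R)^5)$ gates, even if it contains cycles.*

*Proof.* Let the network have $N$ gates. We have $N\ge R$, and we may assume $N\le R\log^2R$. Take $M=R^{0.9}$ and $B=R^{0.4}$. By Theorem 2, the network can be evaluated in $O(N(\log\log R)^5/\log^2R)$ expected I/Os. By Lemma 8, a random table with independent uniform addresses forces $\Omega(R)$ expected I/Os. ∎

## A Appendix

### A.1 Proof of Lemma 1

The algorithm of [11] finds a $3d$-degeneracy ordering in $O(sort(N))$ I/Os without knowing $d$. Counting later neighbors in that ordering gives a number $\delta$ with $d\le\delta\le3d$.

Create inputs $s_0,\dots,s_\delta$, scheduled in this order, each serving as its own probe. The current *level* $\ell$ is the largest index with $s_\ell$ fired. For each edge $uv$, create a gate $\mathrm{gone}(uv)=\mathrm{rem}(u)\vee\mathrm{rem}(v)$.

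For a vertex $v$ with edges $e_1,\dots,e_{\deg v}$, and for $0\le j\le\delta$, define

$$a(v,0,j)=s_j,\qquad a(v,i,j)=\big(a(v,i-1,j)\wedge\mathrm{gone}(e_i)\big)\vee a(v,i-1,j+1).$$

The last term is omitted when $j=\delta$. Let $\mathrm{rem}(v)$ be a copy of $a(v,\deg v,0)$. Including the fan-out trees, there are $O((\delta+1)(m+n))=O(N)$ gates, and a constant number of scans and sorts constructs them.

By induction on $i$, the gate $a(v,i,j)$ fires only if at most $\ell-j$ of $e_1,\dots,e_i$ are not gone. Conversely, at the end of a step it has fired whenever this condition holds.

Say that $v$ is *removed* when $\mathrm{rem}(v)$ fires. A vertex removed at level $\ell$ has at most $\ell$ unremoved neighbors at that moment. Hence no vertex of the $(\ell+1)$-core can be the first of that core to be removed by level $\ell$. At the end of level $\ell$, every remaining vertex has more than $\ell$ remaining neighbors. So the remaining vertices form exactly the $(\ell+1)$-core.

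It follows that each vertex is removed at the level equal to its core number. This level is at most $d$, so the removal order is exact.

For scheduled deletion, take $\delta=2$ and trigger $s_0,s_1,s_2$ first. Add a scheduled input to the disjunction defining $\mathrm{gone}(e_t)$, and probe $\mathrm{rem}(p_t)$. The same argument shows that the remaining vertices form the current 3-core after each step. ∎

### A.2 Proof of Lemma 2

Store the $N$ states of the procedure on disk and advance them together for $Q$ rounds. In each round, scan the states to generate one request from each. Sort the requests, join them with the node records, and sort the answers back. A round costs $O(sort(NQ))$ I/Os. ∎

### A.3 Proof of Lemma 3

We show that $|\mathcal L_\ell|\le\Lambda^\ell$ at all times. No rule appends to $\mathcal L_0$. An application of a rule stays valid as the lists grow. So it is enough to count the sets that the rules allow in $\mathcal L_\ell$, for $\ell\ge1$, assuming that the current lists obey the bound.

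- A set has at most $3K+K^2\le2K^2$ extensions. So rule 1 allows at most $2K^2\Lambda^{\ell-1}$ sets.
- In rule 2, each $j$ determines $t=j+1-\ell$, and at most $K\Lambda^j/\Lambda^t=K\Lambda^{\ell-1}$ gates qualify. The total is at most $KJ\Lambda^{\ell-1}$.
- In rule 3, each pair $(i,j)$ determines $t=\ell-1-i$ and allows at most $\Lambda^i\cdot K\cdot\Lambda^t$ sets. The total is at most $KJ^2\Lambda^{\ell-1}$.

The sum is at most $\Lambda^\ell$, as required. Thus the algorithm terminates with at most $\Lambda^J$ sets. It reads only the balls of gates in these sets, which gives the resource bounds.

Property (a) follows from rule 1, and (b) follows from rule 2 with $t=0$. Both are trivial when their right-hand sides are at least $J$.

For (c), suppose first that $g_x(A)=J$ or $g_x(A')=J$. Then (b) shows that the right-hand side is at least $J$, and we are done.

Otherwise, let $i=g_x(A)$ and $j=g_x(A')$. Choose $t$ so that the final number of members of $\mathcal L_j$ containing $u$ lies in $[\Lambda^t,\Lambda^{t+1})$. Then $0\le t\le j$. Rule 2 gives $g_x(u)\le j-t+1$. Rule 3, applied with $t+1$, gives

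$$g_x(A\cup A')\le i+t+2\le i+j-g_x(u)+3.\qquad∎$$

### A.4 Proof of Lemma 4

Grow a ball around any vertex of the remaining graph. Stop when the next layer has at most $1/\tau$ times as many vertices as the ball. Remove the ball as a part, and repeat.

The radius $\rho$ of a ball satisfies $(1+1/\tau)^\rho\le K$, so $\rho\le2\tau\ln K$ and the diameter is at most $J$. Removing a ball of $s$ vertices cuts at most $3s/\tau$ edges. Summing over the parts proves the lemma. ∎

### A.5 Proof of Lemma 7

A vertex of degree $\theta+2$ leaves the 3-core once it has lost $\theta$ edges. We call $\theta$ its *threshold*. We pad degrees with *anchor* edges, each leading to a private copy of $K_4$, whose vertices never leave the 3-core.

Represent each AND gate by a vertex of threshold 2 and every other gate by a vertex of threshold 1. An input has at most two arcs, so its vertex has an anchor edge. Triggering the input corresponds to deleting that edge.

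Represent an arc from $u$ to $w$ by vertices $a,a_1,a_2$ of threshold 1 and a vertex $b$ of threshold 2. They are joined by the edges

$$ua,\quad aa_1,\quad aa_2,\quad a_1b,\quad a_2b,\quad bw.$$

While $u$ is present, none of these four vertices can be the first of them to be peeled, even if $w$ is gone. Once $u$ is peeled, all four are peeled, and $w$ loses one edge.

Hence a gate's vertex is peeled exactly when the gate fires. Every vertex has degree at most 4. ∎

### A.6 Proof of Lemma 8

For a memory state $\sigma$, let $E(\sigma)$ be the set of possible addresses that the algorithm answers from $\sigma$ without reading a block. All tables that lead to $\sigma$ agree on $E(\sigma)$. So $\sigma$ has probability at most $2^{-|E(\sigma)|}$.

There are at most $2^\mu$ states, so $|E(\sigma)|>\mu+2$ with probability at most $1/4$. In the remaining case, the independence of $a$ and $y$ shows that $a\in\mathcal A\cap E(\sigma)$ with probability at most $(\mu+2)\pi$. ∎
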